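\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title[Simple perfect squared squares]{Harmonic functions on planar graphs and simple perfect squared squares of every large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dissection of a square into $n\geq 2$ squares is {\it perfect} if no two of its pieces are congruent. It is {\it simple} if no proper subfamily of two or more pieces fills a rectangle. We prove that simple perfect dissections exist for every sufficiently large $n$, and that their number grows exponentially with $n$. They are built from harmonic functions on planar graphs with threefold symmetry, and the sides of the pieces are told apart by the arithmetic of the Eisenstein integers.
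\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a Euclidean rectangle. A {\it squaring} of $P$ of {\it order} $n\geq 2$ is a family of $n$ squares with disjoint interiors whose union is $P$. The squaring is {\it perfect} if the squares have pairwise different sides. It is {\it simple} if the only rectangles that are unions of its squares are the squares themselves and $P$. A squaring of a square is called a {\it squared square}. Let $s(n)$ be the number of simple perfect squared squares of order $n$, counted up to similarity. Duijvestijn \cite{Du} showed that the least $n$ with $s(n)>0$ is $21$. Our first result says that only finitely many orders are missing.

\begin{Thm}[Existence]\label{Th:exist}
For every sufficiently large $n$ there is a simple perfect squared square of order $n$.
\end{Thm}

This follows from our main theorem, in which $\lambda=1.3247\ldots$ is the real root of $\lambda^3=\lambda+1$.

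\begin{Thm}[Exponential growth]\label{Th:main}
There are constants $C>0$ and $n_0$ such that
$$s(n)\geq C\lambda^{n/6}\qquad\text{for all } n\geq n_0 .$$
In particular, $s(n)\geq 1.04^{\,n}$ for all large $n$.
\end{Thm}

A squaring of order $n$ is determined up to similarity by a rooted planar map with $n+1$ edges \cite{BSST}, and there are at most $12^{n+1}$ such maps \cite{Tu2}. Hence $\log s(n)$ has the exact order of magnitude $n$. If simplicity is not required, the theorem carries over to other shapes.

\begin{Cor}\label{Cor:rect}
Let $P$ be a rectangle with commensurable sides. For all large $n$, there are at least $1.04^{\,n}$ pairwise incongruent perfect squarings of $P$ of order $n$.
\end{Cor}

\begin{proof}
By a theorem of Sprague \cite{Sp2} (see also \cite{BSST}), $P$ has a perfect squaring, say of order $k$. Replace its smallest square by any perfect squared square of order $n-k+1$. The result is perfect, and each congruence class arises at most eight times. Now apply Theorem~\ref{Th:main}.
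\end{proof}

The squared squares we construct have a chain of squares along one diagonal. The complement of this chain consists of two congruent staircases, so we must tile one staircase in two ways that have no side in common. Both tilings come from harmonic functions on planar graphs assembled from {\it rotors}. A rotor has a rotational symmetry, and it can be turned over without any effect on the rest of the network.

We use a family of rotors indexed by words in two letters. Each has a harmonic map to the lattice $\ZZ[\omega]$, where $\omega=e^{2\pi i/3}$, and the sides of its squares are the values of one linear form on the edge vectors. Two equal sides would produce a short nonzero lattice vector in the kernel of that form, and we show that there is no such vector. Squares from different rotors are distinguished by their denominators. The same two facts yield simplicity.

In \S\ref{se:pre} we recall how harmonic functions give tilings. The rotors are constructed and counted in \S\ref{se:rotor}. In \S\ref{se:stair} we assemble the squared squares and prove that they are perfect. In \S\ref{se:simple} we prove that they are simple and deduce Theorem~\ref{Th:main}.

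\begin{Rem}
Dehn \cite{De} proved that a rectangle which admits a squaring has commensurable sides. The first perfect squared squares are due to Sprague \cite{Sp1} and to Brooks, Smith, Stone and Tutte \cite{BSST}. The latter paper also contains a simple one. Substitution, as in the proof of Corollary~\ref{Cor:rect}, makes new perfect squarings out of old ones, but it destroys simplicity. Simple examples have come from individual constructions \cite{BSST,Tu1} and from computer enumeration in small orders; see \cite{Du} and the survey \cite{Fe}. The asymptotic enumeration of simple perfect squarings goes back to Tutte \cite{Tu2}, and for rectangles of unrestricted shape it is the subject of the recent preprint \cite{En}. We know of no earlier proof of Theorem~\ref{Th:exist}, or of an exponential lower bound for $s(n)$.

Several of our tools are classical. The electrical description of squarings, the turning over of a rotor, and the idea of building a square from two different tilings of one shape all belong to \cite{BSST} (see also \cite{Tu1}). Our harmonic maps to the plane are the barycentric drawings of \cite{Tu3}. What we add is a way to exclude all coincidences at once, in an exponentially large family.
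\end{Rem}

\section{Preliminaries: harmonic functions and tilings}\label{se:pre}

Let $\Gamma$ be a finite connected graph in which every edge $uv$ has a conductance $\kappa(uv)>0$. Unless we say otherwise, all conductances equal $1$. For a real or complex function $g$ on the vertices, put
$$\Delta g(u)=\sum_{v\sim u}\kappa(uv)\,\bigl(g(u)-g(v)\bigr).$$
We call $g$ {\it harmonic} at $u$ if $\Delta g(u)=0$. We use the following standard form of the theorem of Brooks, Smith, Stone and Tutte.

\begin{Thm}[\cite{BSST}; see also \cite{Ke}]\label{Th:BSST}
Let $\Gamma$ be a plane graph as above, with two vertices $s,t$ on a common face. Let $g$ be real and harmonic at all other vertices. Suppose that $g(s)<g(t)$ and that adjacent vertices have different values. Then the rectangle $[0,\Delta g(t)]\times[g(s),g(t)]$ has a tiling by rectangles, one for each edge, with the following properties.
\begin{enumerate}
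\item If $g(u)<g(v)$, the tile of $uv$ projects onto $[g(u),g(v)]$ on the vertical axis and has width $\kappa(uv)(g(v)-g(u))$.
\item To each vertex $v\neq s,t$ corresponds a horizontal segment $I_v$ at height $g(v)$. It is partitioned by the top sides of the tiles of the edges descending from $v$. It is also partitioned by the bottom sides of the tiles of the edges ascending from $v$.
\item The tiles of the edges at $t$ lie along the top of the rectangle, in the order in which these edges surround $t$, starting from the common face.
\end{enumerate}
\end{Thm}

Edges of conductance $1$ give squares. To exclude subrectangles we need one combinatorial fact.

\begin{Def}
A simple graph is {\it layered} if its vertex set is partitioned into cycles $L_0,\ldots,L_r$, with $r\geq1$, such that two conditions hold. Consecutive cycles are joined by at least three disjoint edges. Every vertex of $L_i$ has a neighbor on each of $L_{i-1}$ and $L_{i+1}$, whenever these exist.
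\end{Def}

\begin{Lem}\label{le:layer}
Color the edges of a layered graph with two colors, so that at most two vertices meet both colors. Then one of the colors is used at most once.
\end{Lem}

\begin{proof}
We first check that the graph stays connected when two vertices are deleted. If they lie on different cycles, what is left of each cycle is connected, and consecutive cycles are still joined. If they lie on the same cycle, every remaining vertex of that cycle is joined to each neighboring cycle, and all other cycles are intact.

Now delete two vertices, including all those that meet both colors. By connectedness, all the other vertices meet one and the same color. Only an edge between the two deleted vertices can have the other color.
\end{proof}

\section{Geometry and arithmetic of the rotors}\label{se:rotor}

\subsection{The construction}
Let
$$S=\begin{pmatrix}4&1\\3&1\end{pmatrix},\qquad B=\begin{pmatrix}5&3\\3&2\end{pmatrix}.$$
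Let $w=X_1\cdots X_N$ be a word in these two letters. Its {\it weight} $|w|$ is obtained by counting $2$ for each $S$ and $3$ for each $B$. Its {\it matrix} is $X_N\cdots X_1$. Define
\begin{equation}\label{eq:ab}
\binom pq=X_N\cdots X_1\binom11,\qquad a=8p+3q,\qquad b=9p+5q .
\end{equation}
Both letters have determinant $1$, so $\gcd(p,q)=1$. Since $8\cdot5-9\cdot3=13$, it follows that $\gcd(a,b)$ divides $13$.

The ratio $p/q$ equals $1$ for the empty word. It lies in $[5/4,4/3)$ if the last letter is $S$, and in $[8/5,5/3)$ if the last letter is $B$. So the letters can be read off one by one from $p/q$, which is in turn determined by $a/b$. We record that
\begin{equation}\label{eq:ratio}
3/4<a/b<1,\quad\text{and $a/b$ determines $w$.}
\end{equation}

We attach to $w$ a {\it tower} of nested triangles, together with a map $Z_0$ from its vertices to $\ZZ[\omega]$. Indices $k$ are read modulo $3$. The outer triangle $A_0A_1A_2$ will satisfy
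\begin{equation}\label{eq:tower}
Z_0(A_k)=q\omega^k,\qquad \Delta Z_0(A_k)=3p\omega^k ,
\end{equation}
and $Z_0$ will be harmonic at all other vertices. The tower of the empty word is a single triangle. Suppose that appending a letter changes $(p,q)$ to $(p',q')$. We then add a new outer triangle $A_0'A_1'A_2'$, with $Z_0(A'_k)=q'\omega^k$, as follows.
\begin{itemize}
\item For the letter $S$, join $A'_k$ to $A_k$. The Laplacian at $A_0$ becomes $3p+q-q'=0$, and at $A_0'$ it is $4q'-q=3p'$.
\item For the letter $B$, change the sign of $Z_0$ on the old tower, and join $A_k'$ to $A_{k-1}$ and $A_{k+1}$. The Laplacian at $A_0$ becomes $-3p-2q+q'=0$, and at $A_0'$ it is $5q'-q=3p'$.
\end{itemize}
Thus \eqref{eq:tower} persists. Note that $q'\geq4q$ in the first case and $q'\geq5q$ in the second.

\begin{Def}
Let $w$ be nonempty. The {\it rotor} $R_w$ is obtained by surrounding the tower of $w$ with a hexagon $V_0C_0V_1C_1V_2C_2$ and joining each $A_k$ to $V_k$ and $C_k$. Its {\it terminals} are $V_0,V_1,V_2$. We put $Z=(4+\omega)Z_0$ on the tower, and
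$$Z(V_k)=b\,\omega^k,\qquad Z(C_k)=\bigl((3p+3q)+(3p+2q)\omega\bigr)\omega^k .$$
The {\it vector} of an edge $uv$ is $Z(u)-Z(v)$, defined up to sign.
\end{Def}

The rotor is a layered plane graph with $15+3|w|$ edges. Its terminals have degree $3$ and lie on the outer face. No vertex has degree greater than $6$.

\begin{Pro}\label{pr:rotor}
For every nonempty word $w$ the following hold.
\begin{enumerate}
\item $\Delta Z(V_k)=3a\omega^k$, and $Z$ is harmonic at all other vertices. Moreover, $Z$ is injective and $|Z|\leq b$.
\item The edge vectors have length less than $b$. They and their complex conjugates are $2(15+3|w|)$ nonzero numbers, pairwise distinct up to sign.
\item If $x+y\omega$ is an edge vector or the conjugate of one, then $b$ does not divide $x$.
\item If $u$ has degree $6$, then the sum of any three of the six vectors $Z(u)-Z(v)$, $v\sim u$, is nonzero and has length at most $2b$.
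\end{enumerate}
\end{Pro}

\begin{proof}
The edges outside the tower form four orbits under rotation. They are represented by $V_0A_0$, $V_0C_0$, $V_1C_0$ and $C_0A_0$, whose vectors are
\begin{align*}
z_1&=(9p+q)-q\omega, & |z_1|^2&=81p^2+27pq+3q^2,\\
z_2&=(6p+2q)-(3p+2q)\omega, & |z_2|^2&=63p^2+54pq+12q^2,\\
z_3&=-(3p+3q)+(6p+3q)\omega, & |z_3|^2&=63p^2+81pq+27q^2,\\
z_4&=(3p-q)+(3p+q)\omega, & |z_4|^2&=9p^2+3q^2 .
\end{align*}

(1) The identities
$$z_1+z_4=3p(4+\omega),\qquad z_2+z_3=z_4,\qquad z_1+z_2+\omega^2z_3=3a$$
give the required Laplacians at $A_0$, $C_0$ and $V_0$ respectively. On the triangles of the tower, $|Z|$ increases strictly outwards, up to the value $\sqrt{13}\,q$. Also $|Z(C_k)|^2=9p^2+15pq+7q^2$ lies strictly between $13q^2$ and $b^2$. Hence $Z$ is injective and $|Z|\leq b$.

(2) We first compare lengths. Consider one step $(p,q)\mapsto(p',q')$ in the construction of the tower, and measure with $Z_0$. The old triangle has side $\sqrt3\,q$ and the new one has side $\sqrt3\,q'$. Up to rotation and sign, the connecting edges have vector $q'-q$ for the letter $S$, and vectors $q'+q\omega^{\pm1}$ for the letter $B$. Their length lies in $[3q,q')$. So different orbits in the tower have different lengths, except for the two orbits of connecting edges of a letter $B$.

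Return to $Z$ and to the final pair $(p,q)$. The sides of the outer triangle have squared length $39q^2$, and all other edges of the tower have squared length less than $13q^2$. Since $5/4\leq p/q<5/3$, we have
$$13q^2<|z_4|^2<39q^2<|z_i|^2<b^2\qquad(i=1,2,3).$$
Clearly $|z_2|<|z_3|$. Finally,
$$|z_1|^2-|z_2|^2=9(2p^2-3pq-q^2),\qquad |z_1|^2-|z_3|^2=6(3p^2-9pq-4q^2).$$
Neither expression vanishes, because the discriminants $17$ and $129$ are not squares.

We now compare directions. An orbit, taken up to sign, has a well-defined argument modulo $\pi/3$. It coincides with its conjugate exactly when this argument is a multiple of $\pi/6$. For $x+y\omega$, that happens exactly when
$$xy(x-y)(x+y)(2x-y)(x-2y)=0 .$$
As $p>q>0$, this fails for $z_1,\ldots,z_4$.

For the tower, let $\theta=\arg(4+\omega)$. Since $(4+\omega)^2=15+7\omega$ and $\arg(2+\omega)=\pi/6$, we have $0<2\theta<\pi/6$. The sides of the triangles, and the connecting edges of a letter $S$, have argument $\theta$ modulo $\pi/6$. The two orbits of a letter $B$ have arguments $\theta\pm\beta$ modulo $\pi/3$, where $0<\beta\leq\arg(5+\omega)<\theta$. These are two different numbers in $(0,\pi/6)$. So the two orbits and their two conjugates are all distinct. This proves (2).

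(3) Multiplying $x+y\omega$ or its conjugate by a sixth root of unity gives a number whose first coordinate is $\pm x$, $\pm y$ or $\pm(x-y)$. For an edge vector these are nonzero, by the proof of (2). For $z_1$, $z_2$ and $z_3$ their absolute values are less than $b$, with the single exception of $9p+6q=b+q$. For any other edge vector $z$ they are at most $2|z|/\sqrt3\leq2\sqrt{13}\,q<b$.

(4) The six vectors sum to zero, so we may replace a triple by its complement. One of the two triples avoids the orbit of $z_1$, so its sum has length at most $3\sqrt{39}\,q<2b$. It remains to show that the sum is nonzero.

If $u=A_k$, the last letter is $B$, so $|z_1|>9p>2\sqrt{39}\,q$. The other five vectors have length at most $\sqrt{39}\,q$. Hence the triple that contains the edge $A_kV_k$ has nonzero sum.

Otherwise $u$ lies on a triangle between two letters $B$. Let $(p,q)\mapsto(p',q')$ be the second of these steps, and measure with $Z_0$. The two edges that lead outwards from $u$ have length at least $4q$, and their sum has length $q'-2q\geq3q$. The other four edges have length at most $\sqrt3\,q$. So a triple that contains one or both of the outward edges has nonzero sum.
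\end{proof}

\subsection{Counting words}
We shall need many words for which $b$ avoids a given finite set of primes.

\begin{Lem}\label{le:count}
For every integer $M\geq1$ there is $C_M>0$ with the following property. For all large $m$, at least $C_M\lambda^m$ words of weight $m$ satisfy $\gcd(b,M)=1$.
\end{Lem}

\begin{proof}
The number $N_m$ of words of weight $m$ satisfies $N_m=N_{m-2}+N_{m-3}$ and $N_2=N_3=N_4=1$. Hence $N_m\geq\lambda^{m-4}$ for $m\geq2$. It is therefore enough to find an integer $m_1$ such that every word can be made to satisfy $\gcd(b,M)=1$ by appending a word of weight exactly $m_1$.

Let $G$ be the finite group generated by $S$ and $B$ modulo $M$, and let $r=3|G|$. Multiplying out, we find
$$(S^{-1}B)^3=-I,\qquad T:=SB^{-1}S=-\begin{pmatrix}1&2\\0&1\end{pmatrix}.$$
In $G$, inverses can be replaced by $(r-1)$-st powers. So $-I$ is the matrix in $G$ of a word of weight congruent to $3$ modulo $r$. Likewise $T$ is the matrix of a word of weight congruent to $1$ modulo $r$.

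Call a word {\it neutral} if its matrix in $G$ is $\pm I$. The words $S^r$ and $B^r$ are neutral, and so is the word just found for $-I$. Their three weights have greatest common divisor $3$. Hence every large multiple of $3$ is the weight of a neutral word.

Let $w$ have matrix $h\in G$. Append to $w$ a word with matrix $h^{-1}$, then the letter $B$, and then $k$ copies of the word for $T$. Modulo $M$, the result has
$$(p,q)\equiv\pm(8+10k,\,5),\qquad b\equiv\pm(97+90k).$$
The number $97+90k$ is never divisible by $2$, $3$ or $5$. By the Chinese remainder theorem, it can be made coprime to $M$ with $k$ in any prescribed class modulo $3$. Choose the class for which the appended weight is a multiple of $3$. The appended word depends only on $h$. Since $G$ is finite, appending further neutral words brings all these weights to a common value $m_1$.
\end{proof}

\section{Two tilings of a staircase}\label{se:stair}

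Fix $L\geq4$. We build two plane graphs $\Gamma^+$ and $\Gamma^-$, each with terminals $u_0,\ldots,u_L$, and real functions $g^+$ and $g^-$ on them. The functions will be harmonic away from the terminals. They will take common values $g^\pm(u_j)=\sigma_j$, where
$$0=\sigma_0<\sigma_1<\dots<\sigma_L .$$
We shall also define a number $\sigma_{L+1}>\sigma_L$. With $d_j=\sigma_j-\sigma_{j-1}$, the aim is to have
\begin{equation}\label{eq:flux}
\Delta g^\pm(u_j)=d_{j+1}\qquad(1\leq j\leq L).
\end{equation}
Each graph is a union of {\it blocks}. The first block, the {\it seed}, has terminals $u_0,u_1,u_2,u_3$. The other blocks are rotors with terminals $u_0,u_j,u_{j+1}$, for $3\leq j\leq L-1$. We draw the blocks in the regions into which the chords $u_0u_j$, $3\leq j\leq L-1$, cut a convex polygon $u_0u_1\cdots u_L$.

\subsection{The seed}
The seed of $\Gamma^\pm$ has vertices $u_k,A_k,C_k$, where $k$ is now read modulo $4$. Its twenty edges are
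$$u_kA_k,\quad u_kC_k,\quad u_{k\pm1}C_k,\quad A_kC_k,\quad A_kA_{k+1}.$$
It is a layered plane graph, made of a quadrilateral inside an octagon. The upper part of the table below defines $g^\pm$ on the seed. The lower part lists the absolute differences along the edges.

\begin{center}
\begin{tabular}{c|rrrr|rrrr}
&\multicolumn{4}{c|}{$g^+$}&\multicolumn{4}{c}{$g^-$}\\
$k$&0&1&2&3&0&1&2&3\\ \hline
$u_k$&0&7079&9471&11589&0&7079&9471&11589\\
$A_k$&4702&7051&8556&7830&5112&6190&8146&8691\\
$C_k$&3927&7867&9872&6473&5567&4423&8232&9917\\ \hline
$u_kA_k$&4702&28&915&3759&5112&889&1325&2898\\
$u_kC_k$&3927&788&401&5116&5567&2656&1239&1672\\
$u_{k\pm1}C_k$&3152&1604&1717&6473&6022&4423&1153&446\\
$A_kC_k$&775&816&1316&1357&455&1767&86&1226\\
$A_kA_{k+1}$&2349&1505&726&3128&1078&1956&545&3579
\end{tabular}
\end{center}

\noindent One checks from the table that both functions are harmonic at every $A_k$ and $C_k$. Their Laplacians at $u_1,u_2,u_3$ are $2392$, $2118$ and $10592$ in both cases. We have
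$$d_1=7079,\qquad d_2=2392,\qquad d_3=2118 ,$$
so \eqref{eq:flux} holds for $j=1,2$. The forty differences and $d_1,d_2,d_3$ are pairwise distinct, and the largest of them is $d_1$. Each of $g^+$ and $g^-$ is injective on the seed.

\subsection{Adding a rotor}
Let $3\leq j\leq L-1$, and suppose that the graphs have been built up to the terminal $u_j$. Suppose that $g^+$ and $g^-$ have rational values and the same Laplacian $E_j$ at $u_j$. Put $F_j=E_j-\sigma_j$. We assume inductively that
\begin{equation}\label{eq:F}
0<|F_j|<\sigma_j\qquad\text{and}\qquad F_j>-\sigma_j/2 .
\end{equation}
This is true for $j=3$, where $F_3=-997$.

Given a nonempty word $w$, take $a$ and $b$ from \eqref{eq:ab}. Define
\begin{equation}\label{eq:d}
d_{j+1}=\sigma_j+\frac{b}{a+b}\,F_j ,
\end{equation}
and define a real linear form on the plane by
\begin{equation}\label{eq:delta}
\delta(x+y\omega)=\frac{\sigma_j}{b}\,x+\frac{F_j}{3(a+b)}\,(x+y).
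\end{equation}
At the points $z=b,\ b\omega,\ b\omega^2$, the function $\delta(b-z)$ takes the values $0$, $\sigma_j$ and $\sigma_{j+1}=\sigma_j+d_{j+1}$.

Attach $R_w$ to $\Gamma^+$ by identifying $(V_0,V_1,V_2)$ with $(u_0,u_j,u_{j+1})$. Attach it, turned over, to $\Gamma^-$ by identifying $(V_0,V_2,V_1)$ with $(u_0,u_j,u_{j+1})$. On the new blocks set
$$g^+=\delta(b-Z),\qquad g^-=\delta(b-\overline Z).$$
By Proposition~\ref{pr:rotor}(1), both functions are harmonic at the nonterminal vertices. For either sign, the new block contributes
\begin{equation}\label{eq:contrib}
-\delta(3a\omega)=-\frac{a}{a+b}\,F_j
\end{equation}
to the Laplacian at $u_j$. Adding $E_j$ gives $d_{j+1}$, as \eqref{eq:flux} requires. For either sign, the Laplacian at $u_{j+1}$ is
$$E_{j+1}=-\delta(3a\omega^2)=\frac ab\,(\sigma_j+2d_{j+1}).$$
By \eqref{eq:F} we have $d_{j+1}>\sigma_j/2$. Together with \eqref{eq:ratio}, this gives $E_{j+1}<2\sigma_{j+1}$ and
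$$F_{j+1}>\tfrac12d_{j+1}-\tfrac14\sigma_j>0 .$$
So \eqref{eq:F} holds for $j+1$.

After the last rotor we put $d_{L+1}=E_L$, which completes \eqref{eq:flux}. Since $F_j>0$ for $j\geq4$, we have
\begin{equation}\label{eq:grow}
d_4>10592,\qquad d_{j+1}>\sigma_j\quad(4\leq j\leq L).
\end{equation}

It remains to say which words are allowed. Let $M_j$ be a positive common multiple of $39$, of the numerator of $\sigma_j$, and of the denominators of all values of $g^\pm$ defined before step $j$.

\begin{Def}\label{de:adm}
A nonempty word is {\it admissible} at step $j$ if
\begin{enumerate}
\item $\gcd(b,M_j)=1$, and
\item for each sign, $d_{j+1}$ is not a sum of some of the three numbers $g^\pm(u_j)-g^\pm(v)$, where $v$ runs over the neighbors of $u_j$ in the preceding block.
\end{enumerate}
\end{Def}

By \eqref{eq:ratio} and \eqref{eq:d}, different words give different values of $d_{j+1}$. So condition (2) excludes at most fourteen words, and admissible words exist by Lemma~\ref{le:count}. From now on, all words used in the construction are admissible.

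Let $\OO_j$ be the ring of rational numbers whose denominator is coprime to the number $b$ used at step $j$. Since $13\nmid b$, we have $\gcd(a,b)=1$. Thus $3(a+b)$ and $\sigma_j$ are units of $\OO_j$. This ring contains all earlier values of $g^\pm$. It therefore contains $F_j$, the numbers $d_1,\ldots,d_{j+1}$, and the number \eqref{eq:contrib}.

\begin{Lem}\label{le:kernel}
Let $z=x+y\omega\in\ZZ[\omega]$, and let $\delta$ be the form used at step $j$.
\begin{enumerate}
\item $\delta(z)\in\OO_j$ if and only if $b$ divides $x$.
\item If $\delta(z)=0$ and $|z|\leq2b$, then $z=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The second term of \eqref{eq:delta} lies in $\OO_j$, and $\sigma_j$ is a unit. This gives (1).

If $\delta(z)=0$, then $x=kb$ for an integer $k$, by (1). Hence
$$(x+y)F_j=-3k(a+b)\sigma_j .$$
If $k\neq0$, then \eqref{eq:F} and \eqref{eq:ratio} give $|x+y|>3(a+b)>4b$. This is impossible, because $|x+y|=|2\operatorname{Re}(\omega z)|\leq4b$. So $x=0$, and $y=0$ follows from $F_j\neq0$.
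\end{proof}

\begin{Pro}\label{pr:perfect}
Consider the numbers $d_1,\ldots,d_{L+1}$, together with the numbers $|g^\pm(u)-g^\pm(v)|$ for all edges $uv$ of $\Gamma^+$ and of $\Gamma^-$. These numbers are positive and pairwise distinct. Moreover, $g^\pm$ is injective on each block.
\end{Pro}

\begin{proof}
The two rotors added at step $j$ contribute the numbers $|\delta(z)|$, where $z$ runs over the edge vectors and their conjugates. By Proposition~\ref{pr:rotor}(3) and Lemma~\ref{le:kernel}(1), none of these numbers lies in $\OO_j$. So they are nonzero, and they differ from $d_1,\ldots,d_{j+1}$ and from all numbers contributed by earlier blocks. By the maximum principle they are at most $\sigma_{j+1}$. By \eqref{eq:grow} they are therefore smaller than $d_{j+2},\ldots,d_{L+1}$.

If $|\delta(z)|=|\delta(z')|$, then $\delta$ vanishes on $z-z'$ or on $z+z'$. Both vectors have length less than $2b$. So $z=\pm z'$ by Lemma~\ref{le:kernel}(2), and Proposition~\ref{pr:rotor}(2) shows that the numbers contributed at step $j$ are pairwise distinct.

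The table and \eqref{eq:grow} settle all comparisons among the seed edges and the $d_j$. Injectivity on a rotor follows from Proposition~\ref{pr:rotor}(1) and Lemma~\ref{le:kernel}(2).
\end{proof}

\subsection{The squared square}
Let $\Sigma=\sigma_{L+1}$. Add to $\Gamma^\pm$ a vertex $t$ outside the polygon, and put $g^\pm(t)=\Sigma$. For $1\leq j\leq L$, join $t$ to $u_j$ by an edge of conductance $d_{j+1}/(\Sigma-\sigma_j)$. By \eqref{eq:flux}, the function $g^\pm$ is now harmonic except at $u_0$ and $t$. These two vertices lie on a common face.

Apply Theorem~\ref{Th:BSST}. After a horizontal translation, and a reflection if necessary, we obtain a tiling of $[\sigma_1,\Sigma]\times[0,\Sigma]$ in which the tile of $u_jt$ is $[\sigma_j,\sigma_{j+1}]\times[\sigma_j,\Sigma]$. The remaining tiles are squares, and for either sign they tile the same staircase
$$U=\bigcup_{j=1}^{L}\,[\sigma_j,\sigma_{j+1}]\times[0,\sigma_j].$$
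Let $U'$ be the mirror image of $U$ in the diagonal, and let $D_j=[\sigma_{j-1},\sigma_j]^2$. The regions $U$, $U'$ and $D_1,\ldots,D_{L+1}$ tile $[0,\Sigma]^2$. Tile $U$ by the squares of $\Gamma^+$, and tile $U'$ by the mirror images of the squares of $\Gamma^-$.

By Proposition~\ref{pr:perfect}, the result is a perfect squared square. If the words used are $w_1,\ldots,w_K$, where $K=L-3$, then its order is
\begin{equation}\label{eq:order}
(L+1)+40+2\sum_{i=1}^K\bigl(15+3|w_i|\bigr)=44+31K+6\sum_{i=1}^K|w_i| .
\end{equation}

\section{Simplicity, and the proof of the main theorem}\label{se:simple}

Let $Q=[x_0,x_1]\times[y_0,y_1]$ be a union of squares of the squaring just constructed. The {\it star} of a vertex $v$ of $\Gamma^\pm$ consists of the squares of the edges at $v$. If $v=u_j$ with $j\geq1$, we also include $D_{j+1}$ in its star.

\begin{Lem}\label{le:star}
Let $v$ be a vertex of $\Gamma^+$ with $y_0<g^+(v)<y_1$, or a vertex of $\Gamma^-$ with $x_0<g^-(v)<x_1$. If $Q$ contains one square of the star of $v$, then it contains the whole star.
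\end{Lem}

\begin{proof}
The two cases are alike, and we treat the first. Note that $v\neq u_0$. Count the side of a square in the star as positive if the square lies below $I_v$, and as negative if it lies above. By Theorem~\ref{Th:BSST}(2), these signed sides sum to zero. The squares of the star that lie in $Q$ cover $I_v\cap Q$ both from above and from below, so their signed sides also sum to zero. It therefore suffices to show that the star cannot be split into two nonempty parts, each with sum zero.

All sides are positive and distinct, so each such part has at least three squares. Only two kinds of vertices have a star with six or more squares.

Suppose that $v$ is a nonterminal vertex of degree $6$ in a rotor. Then Proposition~\ref{pr:rotor}(4) and Lemma~\ref{le:kernel}(2) exclude a splitting.

Suppose that $v=u_j$ with $3\leq j\leq L-1$. The three signed sides that come from the rotor added at step $j$ lie outside $\OO_j$. Their sum lies in $\OO_j$, by \eqref{eq:contrib}, and so do the other four signed sides. Hence these three squares belong to the same part. The other part is made from $D_{j+1}$ and the three squares of the preceding block. By the maximum principle, those three squares lie below $I_v$. So $d_{j+1}$ is the sum of some of their sides, which contradicts Definition~\ref{de:adm}(2).
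\end{proof}

\begin{Pro}\label{pr:simple}
The squared square constructed in \S\ref{se:stair} is simple.
\end{Pro}

\begin{proof}
Let $Q$ consist of at least two squares. Color the edges of a block of $\Gamma^+$ according to whether their squares lie in $Q$. By Lemma~\ref{le:star}, a vertex that meets both colors has value $y_0$ or $y_1$. Since $g^+$ is injective on the block, there are at most two such vertices. The same applies to the blocks of $\Gamma^-$.

Call a block {\it full} if at least two of its squares lie in $Q$. By Lemma~\ref{le:layer}, at most one square of a full block lies outside $Q$. In particular, $Q$ then contains a square of the block at each of its terminals.

\smallskip
{\it Case 1: no block is full.} A square of $\Gamma^+$ that lies in $Q$ comes from an edge whose two ends both meet both colors. So it spans the whole height of $Q$. Likewise, a square of $\Gamma^-$ that lies in $Q$ spans the whole width of $Q$. In either case its side is the shorter side of $Q$. By perfectness, $Q$ contains at most one such square.

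If $D_{j+1}\subset Q$ and $j\geq1$, then Lemma~\ref{le:star} at $u_j$ gives $y_0=\sigma_j$. If $D_1\subset Q$, then $y_0=0$. So $Q$ contains at most one diagonal square. Thus $Q$ consists of exactly two squares. They must be congruent, which is a contradiction.

\smallskip
{\it Case 2: some block is full.} We may assume that it belongs to $\Gamma^+$, as the argument for $\Gamma^-$ is the same. If it is the rotor with terminals $u_0,u_j,u_{j+1}$, then $y_0=0$ and $y_1\geq\sigma_{j+1}$. Lemma~\ref{le:star} at $u_j$ shows that the preceding block is full as well. Descending in this way, we find that the seed of $\Gamma^+$ is full.

Hence $y_0=0$ and $y_1\geq\sigma_3$. Lemma~\ref{le:star} at $u_1$ and $u_2$ gives $D_2\cup D_3\subset Q$, so $x_0<\sigma_2<x_1$. Now apply the lemma to the vertex $u_2$ of $\Gamma^-$, whose star contains $D_3$. It shows that the seed of $\Gamma^-$ is full, and hence that $x_0=0$.

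Let $3\leq j\leq L$, and suppose that in both graphs the block with last terminal $u_j$ is full. Then $Q$ contains a square of $U$ whose top side is at height $\sigma_j$. Such a square lies to the right of the line $x=\sigma_j$, so $x_1>\sigma_j$. In the same way $y_1>\sigma_j$. By Lemma~\ref{le:star}, $Q$ contains both stars of $u_j$. Thus $D_{j+1}\subset Q$, and if $j<L$, the next block is full in both graphs. By induction $D_{L+1}\subset Q$. Since $x_0=y_0=0$, we conclude that $Q=[0,\Sigma]^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
For each $K\in\{1,\ldots,6\}$, fix admissible words $w_1,\ldots,w_{K-1}$, and let only the last word $w_K$ vary. By \eqref{eq:order}, the order is $n_K+6|w_K|$, where $n_K$ is a constant with $n_K\equiv K+2\pmod 6$. These six constants represent all residues modulo $6$.

Given a large $n$, choose $K$ so that $m=(n-n_K)/6$ is an integer. By Lemma~\ref{le:count}, there are at least $C'\lambda^m$ admissible words $w_K$ of weight $m$, where $C'>0$ does not depend on $n$. By Propositions~\ref{pr:perfect} and~\ref{pr:simple}, each of them gives a simple perfect squared square of order $n$.

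Rescale these squarings to the unit square. The $D_j$ are exactly the squares whose interiors meet the diagonal $x=y$, so the rescaled squaring determines $d_L/d_1$. By \eqref{eq:d} and \eqref{eq:ratio}, this ratio determines $w_K$. A square has eight symmetries, so $s(n)\geq C'\lambda^m/8$. This proves Theorem~\ref{Th:main}, and with it Theorem~\ref{Th:exist}.
\end{proof}

\begin{Rem}
The constants $C$ and $n_0$ are effective, but we have not computed them. So we do not prove that every order $n\geq21$ occurs. We also make no claim that the rate $\lambda^{1/6}$ is optimal.
\end{Rem}

\end{document}
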